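\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\parag}[1]{\paragraph{#1.}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cc}{\subset\subset}
\DeclareMathOperator{\dist}{dist}

\title{Analyticity of the boundary of a locally Stein pseudoconcave domain over a compact K\"ahler manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a locally Stein Riemann domain over a compact K\"ahler manifold, if it is pseudoconcave in the sense of Andreotti, is the complement of a hypersurface in a finite ramified cover. This removes the projectivity assumption from a theorem of Dingoyan. The statement also holds over all compact complex surfaces, and it fails for non-K\"ahler manifolds in every dimension at least three.
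\end{abstract}

\tableofcontents

\section{Introduction}

This article describes the domains over a compact K\"ahler manifold which are both locally Stein and pseudoconcave. Such domains appear as soon as one continues analytically a meromorphic map given on a pseudoconcave open set.

For projective manifolds the answer is known. Andreotti \cite{A} proved that the meromorphic functions on a pseudoconcave manifold form an algebraic function field. Dingoyan \cite{Di99} proved that a locally Stein pseudoconcave domain in a projective manifold is the complement of a hypersurface. The related bounds on the volume and on the number of sheets, due to Nadel--Tsuji \cite{NT} and Napier--Ramachandran \cite{NR}, come from counting sections of a positive line bundle. A compact K\"ahler manifold may have no such bundle and no non constant meromorphic function, and to our knowledge the problem has remained open in this case. Our three theorems settle it, and show what happens without a K\"ahler metric.

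\begin{thm}\label{main}
Let $X$ be a connected compact complex manifold of dimension $n\geq 2$. Assume that $X$ is bimeromorphic to a compact K\"ahler manifold, or that $n=2$. Let $\pi:U\to X$ be a locally Stein Riemann domain with $U$ pseudoconcave. Then there are a connected normal compact complex space $\hat X$, a finite surjective map $\hat X\to X$ and a (possibly empty) analytic subset $H\subset\hat X$ of pure codimension one such that $U$ is isomorphic over $X$ to $\hat X\setminus H$.

In particular, if $U$ is an open subset of $X$, then $X\setminus U$ is a hypersurface or is empty.
\end{thm}

\begin{thm}\label{example}
For each $n\geq 3$ there is a compact complex manifold of dimension $n$ containing a locally Stein pseudoconcave domain whose boundary is a non empty smooth Levi-flat real hypersurface.
\end{thm}

The main step towards Theorem \ref{main} is a volume bound which involves no line bundle. We write $dd^c=i\partial\bar\partial$ and $\theta_u:=\theta+dd^cu$. We consider Hermitian metrics $\theta$ such that
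\begin{equation*}
dd^c\theta=0\quad\text{and}\quad d\theta\wedge d^c\theta=0. \tag{$*$}
\end{equation*}
This condition, used by Guan and Li in \cite{GL}, holds for K\"ahler metrics and for Gauduchon metrics on surfaces.

\begin{thm}\label{volume}
Let $M$ be a pseudoconcave manifold of dimension $n\geq2$ and let $\theta$ be a Hermitian metric on $M$ satisfying $(*)$. If there is a smooth exhaustion $\psi:M\to[0,+\infty[$ with $\theta_\psi>0$, then $\int_M\theta^n<+\infty$.
\end{thm}

Here are the definitions used in these statements.

\begin{defn}
A connected complex manifold $M$ is {\bf pseudoconcave} when it contains a non empty open set $Y\cc M$ with the following property: each $y\in\partial Y$ has arbitrarily small open neighbourhoods $W$ such that $y$ is an interior point of the hull
$$\{x\in W\ :\ |f(x)|\leq \sup_{W\cap Y}|f|\ \text{ for all } f\in\mathcal O(W)\}.$$
\end{defn}

Nothing is asked of $M$ far from $Y$. So a connected manifold containing a pseudoconcave open subset is itself pseudoconcave.

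\begin{defn}
A {\bf Riemann domain} over $X$ is a locally biholomorphic map $\pi:U\to X$ from a connected Hausdorff complex manifold. It is {\bf locally Stein} when each point of $X$ has a neighbourhood whose inverse image is Stein or empty. The number of sheets may be infinite.
\end{defn}

Theorem \ref{main} gives the following global form of the Hartogs phenomenon.

\begin{cor}\label{hartogs}
Let $\Omega$ be a pseudoconcave domain in a connected compact K\"ahler manifold $X$ of dimension $n\geq 2$. There are a finite normal cover $\hat X\to X$ and a lifting of $\Omega$ to an open subset of $\hat X$ such that every meromorphic map from $\Omega$ to a compact K\"ahler manifold extends meromorphically to $\hat X$.
\end{cor}

\parag{Method} Concavity turns a bound on a compact set into a bound on a larger set. Andreotti applied this to sections of line bundles. We apply it to solutions of a Monge--Amp\`ere equation whose mass is pushed into the concave set. The idea of comparing a volume with the mass of an extremal function is found in Dingoyan's paper \cite{Di01}. There the extremal function has to be proper, and this is checked over projective manifolds. We work under an obstacle instead, so that nothing has to be known about the extremal function. Applied to a metric built from the boundary distance, Theorem \ref{volume} bounds the number of sheets and the size of the boundary at the same time.

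\parag{Remark} Both the cover and the hypersurface are needed, even when $X$ has only constant meromorphic functions. A general two-dimensional torus with its sixteen points of order at most two removed is pseudoconcave, and it is a locally Stein domain with two sheets over its Kummer surface.

\parag{Question} For a K\"ahler metric $\theta$, can the exhaustion in Theorem \ref{volume} be replaced by completeness? This is so for curvature forms of line bundles, by the $L^2$ Riemann--Roch inequality of \cite{NT}. We do not know it in general.

\section{Monge--Amp\`ere masses on a pseudoconcave manifold}

\subsection{Concavity and quasi-plurisubharmonic functions}

Let $\theta$ be a smooth real $(1,1)$-form, not necessarily closed. A function $u$ is {\bf $\theta$-psh} when it is locally the sum of a smooth function and of a psh function not identically $-\infty$, and $\theta_u\geq0$. Two standard facts will be used.
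\begin{itemize}
\item {\bf Compactness.} On a connected manifold, a sequence of $\theta$-psh functions which is uniformly bounded above either tends to $-\infty$ uniformly on compact sets, or has a subsequence converging in $L^1_{loc}$ to a $\theta$-psh function.
\item {\bf Potentials.} A closed positive $(1,1)$-current can be written $\gamma+dd^cg$ with $\gamma$ smooth and $g$ a $\gamma$-psh function which is smooth wherever the current is smooth. To see this, glue local potentials by a partition of unity.
\end{itemize}

\begin{defn}
A connected complex manifold $M$ has {\bf Property (C)} when there are a non empty compact set $K$ and open sets $K\subset O'\cc O''\cc M$ such that, for each smooth real $(1,1)$-form $\theta$ on $M$, there is a constant $C$ with
$$\sup_{O'}u\leq\max_Ku+C\qquad\text{for all $\theta$-psh functions $u$ on $O''$.}$$
\end{defn}

\begin{lemma}\label{gain}
A pseudoconcave manifold has Property {\rm(C)}.
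\end{lemma}

\begin{proof}
Put $K:=\bar Y$ and let $O''$ be a relatively compact neighbourhood of $K$. For $y\in\partial Y$ take a coordinate ball $B\cc O''$ centered at $y$, and $W\cc B$ as in the definition. The polynomial hull of $K\cap\bar W$ contains a neighbourhood $W_y$ of $y$.

Given $\theta$, choose $\rho$ smooth on $\bar B$ with $dd^c\rho\geq\theta$. In a ball the polynomial hull and the psh hull of a compact set coincide \cite[Theorem 4.3.4]{H}. So $u+\rho\leq\max_{K\cap\bar W}(u+\rho)$ on $W_y$. It is enough to take for $O'$ the union of $Y$ and of finitely many $W_y$ covering $\partial Y$.
\end{proof}

\begin{lemma}\label{modif}
Let $\mu:\tilde M\to M$ be a proper modification of connected manifolds, with $\tilde M$ K\"ahler. If $M$ has Property {\rm(C)}, so has $\tilde M$.
\end{lemma}

\begin{proof}
Let $\tilde\omega$ be a K\"ahler form and write $\mu_*\tilde\omega=\gamma+dd^cg$. Let $Z\subset M$ be a nowhere dense analytic set outside which $\mu$ is invertible. Choose an open set $O$ with $K\subset O\cc O'$ and put $\tilde K:=\mu^{-1}(\bar O)$.

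Given $\theta$ on $\tilde M$, take $A>0$ with $\theta\leq A\tilde\omega$ on $\mu^{-1}(O'')$. If $u$ is $\theta$-psh on this set, then $u\circ\mu^{-1}+Ag$ is $A\gamma$-psh on $O''\setminus Z$ and locally bounded above on $O''$. So it extends across $Z$, and on $K$ the extension is at most $\max_{\tilde K}u+A\sup_Og$. Property (C) gives
$$u\leq\max_{\tilde K}u+C-A\,g\circ\mu\qquad\text{almost everywhere on }\mu^{-1}(O').$$
As $g\circ\mu$ is locally integrable, the mean value inequality bounds $u-\max_{\tilde K}u$ from above on any fixed neighbourhood of $\tilde K$ which is relatively compact in $\mu^{-1}(O')$.
\end{proof}

\subsection{Two integrations by parts}

In this subsection $\theta$ is a Hermitian metric satisfying $(*)$ and $u$ is a smooth function with $\theta_u\geq0$. Since $d\theta_u=d\theta$ and $d^c\theta_u=d^c\theta$, we have
\begin{equation}\label{closed}
dd^c(\theta_u^j\wedge\theta^k)=0\qquad\text{for all }j,k\geq0.
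\end{equation}
The next two lemmas are the comparison principle and the Chern--Levine--Nirenberg inequality. They are well known (see \cite{DK} for Hermitian metrics), and in the smooth case their proofs are short.

\begin{lemma}\label{stokes}
If $s$ is a regular value of $u$ and $G:=\{u<s\}$ is relatively compact, then $\int_G\theta^n\leq\int_G\theta_u^n$.
\end{lemma}

\begin{proof}
The form $S:=\sum_{j=0}^{n-1}\theta_u^j\wedge\theta^{n-1-j}$ is positive and $dd^cS=0$. For bidegree reasons $du\wedge d^cS=-d^cu\wedge dS$. Hence
$$\theta_u^n-\theta^n=dd^cu\wedge S=d\big(d^cu\wedge S-(u-s)\,d^cS\big).$$
The integral of this form on $G$ is $\int_{\partial G}d^cu\wedge S$. It is non negative because $du\wedge d^cu\wedge S\geq0$.
\end{proof}

\begin{lemma}\label{cln}
Let $O\cc O'$ be open sets. If $|u|\leq C_0$ on $O'$, then $\int_O\theta_u^n$ is bounded by a constant depending only on $\theta,O,O'$ and $C_0$.
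\end{lemma}

\begin{proof}
We bound the mass of $\theta_u^j\wedge\theta^{n-j}$ on compact subsets of $O'$ by induction on $j$, the case $j=0$ being clear. Let $\chi\geq0$ be a test function on $O'$ and put $P:=\theta_u^{j-1}\wedge\theta^{n-j}$. By \eqref{closed},
$$\int\chi\,\theta_u\wedge P=\int\chi\,\theta\wedge P+\int u\,(dd^c\chi\wedge P+2\,d\chi\wedge d^cP).$$
Since $d^c\theta_u=d^c\theta$, each term in the last bracket is the product of $\theta_u^{j-1}$ or $\theta_u^{j-2}$ with a test form independent of $u$. The coefficients of a positive form are bounded by its trace, so the induction hypothesis applies.
\end{proof}

\subsection{The volume bound}

We use the following theorem of Guan and Li \cite[Theorem 1.1]{GL}. No convexity of the boundary is required.

\begin{thm}[Guan--Li]\label{GL}
Let $(\bar N,\theta)$ be a compact Hermitian manifold of dimension $n\geq2$ with smooth non empty boundary. Let $F(x,r)$ be a smooth positive function on $\bar N\times\R$, increasing in $r$. Assume that a smooth function $\psi$ satisfies $\theta_\psi>0$ and $\theta_\psi^n\geq F(x,\psi)\,\theta^n$ on $\bar N$. Then there is $u\in\mathcal C^\infty(\bar N)$ with $\theta_u>0$, $\theta_u^n=F(x,u)\,\theta^n$ and $u=\psi$ on $\partial N$.
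\end{thm}

By Lemma \ref{gain}, the next proposition contains Theorem \ref{volume}. The equation in its proof is Berman's approximation of an obstacle problem \cite{Be}.

\begin{prop}\label{volumeC}
Theorem \ref{volume} holds for every manifold $M$ of dimension $n\geq 2$ with Property {\rm(C)}.
\end{prop}

\begin{proof}
We may assume that $M$ is not compact. Fix an open set $O$ with $K\subset O\cc O'$, and a smooth function $\eta:M\to[0,1]$ equal to $0$ on $K$ and to $1$ outside $O$. Let $L\subset M$ be compact. We shall bound $\int_L\theta^n$ independently of $L$. Choose a connected open set $W\cc M$ containing $L\cup O''$.

\medskip
\noindent{\it The equation.} For $t>\sup_W\psi$ choose a regular value $R>t$ of $\psi$, and let $N$ be the component of $\{\psi<R\}$ containing $W$. Put $h:=\psi+t\eta$. Choose $A\geq1$ with $\theta_h\leq A\theta_\psi$ on $\bar N$, and then $\beta>0$ such that
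$$\beta\geq n\log A\qquad\text{and}\qquad e^{-\beta}\int_N\theta_\psi^n\leq1.$$
As $\psi\leq h$, Theorem \ref{GL} gives a smooth solution $u=u_t$ of
$$\theta_u^n=e^{\beta(u-h)}\,\theta_\psi^n,\qquad\theta_u>0,\qquad u=R\ \text{ on }\partial N.$$
At an interior maximum of $u-h$ we have $\theta_u\leq A\theta_\psi$, and so $\beta(u-h)\leq n\log A$. At an interior minimum of $u-\psi$ we have $\theta_u\geq\theta_\psi$, and so $u\geq h\geq\psi$. Together with the boundary values this gives
\begin{equation}\label{sandwich}
\psi\leq u_t\leq\psi+t\eta+1\qquad\text{on }\bar N.
\end{equation}

\noindent{\it Use of concavity.} By \eqref{sandwich}, $u_t\leq\max_K\psi+1$ on $K$. Property (C) and Lemma \ref{cln} give constants $C_0$ and $C_1$, independent of $t$ and $L$, such that
\begin{equation}\label{uniform}
0\leq u_t\leq C_0\ \text{ on }O'\qquad\text{and}\qquad\int_O\theta_{u_t}^n\leq C_1.
\end{equation}

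\noindent{\it Conclusion.} On $W$ the $\theta$-psh functions $u_t-t$ are bounded above by $\sup_W\psi+1$. They tend uniformly to $-\infty$ on $O'$ when $t\to+\infty$. By compactness they tend uniformly to $-\infty$ on $L$. Fix $t$ with $u_t<t-2$ on $L$, and a regular value $s\in\,]t-2,t-1[$ of $u=u_t$.

The set $G:=\{u<s\}$ contains $L$, and it is relatively compact in $N$ because $s<R$. On $G\setminus O$ we have $h\geq t$, so $u-h\leq-1$ there. Lemma \ref{stokes} and \eqref{uniform} now give
$$\int_L\theta^n\leq\int_G\theta_u^n\leq\int_O\theta_u^n+e^{-\beta}\int_N\theta_\psi^n\leq C_1+1.\qedhere$$
\end{proof}

\section{Locally Stein Riemann domains}

In this section $(X,\omega)$ is a connected compact Hermitian manifold of dimension $n\geq2$ and $\pi:U\to X$ is a locally Stein Riemann domain. No concavity is assumed.

\parag{Notations} Fix $r_0>0$ such that the geodesic balls of radius at most $r_0$ are strongly convex. For $x\in U$ let $\delta(x)$ be the supremum of the $r\leq r_0$ such that $\pi$ has a continuous section through $x$ over the ball $B(\pi(x),r)$. Recall that two sections over a connected set which agree at one point are equal.

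\subsection{An exhaustion with controlled Levi form}

The quasi-plurisubharmonicity of the boundary distance is classical (Oka, Takeuchi, Elencwajg; see \cite{E}). With infinitely many sheets $-\log\delta$ need not be proper, and we have to correct it while keeping a uniform lower bound for the Levi form.

\begin{prop}\label{exhaustion}
There are a smooth exhaustion $\psi:U\to[0,+\infty[$ and constants $A,C>0$ such that
$$\psi\geq-\log\delta-C\qquad\text{and}\qquad\Theta:=A\pi^*\omega+dd^c\psi\geq\pi^*\omega.$$
\end{prop}

\begin{proof}
{\it First step.} Choose finitely many coordinate balls $V_i=\{|z_i|<4\}$, each relatively compact in a chart, such that the $\pi^{-1}(V_i)$ are Stein or empty and the balls $\{|z_i|<1\}$ cover $X$. Let $\delta_i$ be the Euclidean boundary distance of $z_i\circ\pi:\pi^{-1}(V_i)\to\C^n$. By Oka's theorem $-\log\delta_i$ is continuous and psh. Comparing Euclidean and geodesic balls, we find $c$ with $|\log\delta_i-\log\delta|\leq c$ over $\{|z_i|\leq3\}$.

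Let $\chi_i\leq0$ be smooth on $V_i$, equal to $0$ for $|z_i|\leq1$ and to $-2c-1$ for $|z_i|\geq2$. Put
$$\varphi(x):=\max\{-\log\delta_i(x)+\chi_i(\pi(x))\ :\ \pi(x)\in\{|z_i|<3\}\}.$$
An index with $|z_i|\geq2$ never realizes the maximum. So $\varphi$ is continuous, $|\varphi+\log\delta|\leq c$, and $\varphi$ is $A_0\pi^*\omega$-psh for some $A_0\geq1$. After adding a constant we have $\varphi\geq0$.

\medskip
\noindent{\it Second step.} Let $t>0$ and let $L\subset U$ be compact. We construct a smooth function $\lambda:U_t:=\{\varphi<t+1\}\to[0,t]$ such that
$$dd^c\lambda\geq-\pi^*\omega,\qquad\lambda=0\ \text{ on }L\cap U_t,\qquad\{\lambda<t\}\cc U.$$
Choose $\varepsilon\in\,]0,r_0[$ with $\delta>2\varepsilon$ on $\{\varphi\leq t+1\}$. Cover $X$ by finitely many balls $B_a$ of radius $\varepsilon$, with a subordinate partition of unity $(\sigma_a)$. Call {\it sheet over $B_a$} the image $S$ of a section of $\pi$ over $B_a$, and let $\sigma_S$ be the test function on $S$ induced by $\sigma_a$. A point of $\{\varphi\leq t+1\}$ lying over $B_a$ belongs to exactly one sheet over $B_a$.

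Since $B_a\cap B_b$ is connected or empty, a given sheet meets at most one sheet over each $B_b$. So the graph whose vertices are the sheets, two of them being joined when they meet, is locally finite. It follows that only finitely many sheets meet the compact set $L\cap\{\varphi\leq t+1\}$. Let $d(S)\in[0,+\infty]$ be the distance in the graph from $S$ to this finite set. For $\kappa>0$ put
$$\lambda:=\sum_S\min(t,\kappa\,d(S))\,\sigma_S\qquad\text{on }U_t.$$
Near $x\in U_t$ only the sheets containing $x$ contribute. Their coefficients differ by at most $\kappa$, and the corresponding $\sigma_S$ have sum $1$. Hence $dd^c\lambda\geq-\pi^*\omega$ on $U_t$ if $\kappa$ is small enough. Clearly $\lambda=0$ on $L\cap U_t$. Finally $\{\lambda<t\}$ is covered by the supports of the finitely many $\sigma_S$ with $\kappa\,d(S)<t$.

\medskip
\noindent{\it Third step.} Define $\psi_{t,L}:=\max(\varphi+\lambda,2\varphi)$ on $U_t$ and $\psi_{t,L}:=2\varphi$ on $\{\varphi>t\}$. The two definitions agree on the overlap. This function is continuous and $2A_0\pi^*\omega$-psh. It is at least $2\varphi$, with equality on $L$, and it is at least $t$ outside a compact set.

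Let $(L_k)$ be an increasing sequence of compact sets whose interiors cover $U$. The series $\sum_{k\geq1}2^{-k}\psi_{4^k,L_k}$ converges locally uniformly. Its sum is a continuous $2A_0\pi^*\omega$-psh exhaustion which is at least $\varphi$. By Richberg's theorem \cite[Lemma 2.15]{De92}, it can be approximated uniformly from above by a smooth function, with an arbitrarily small loss in the lower bound of the Levi form. This gives $\psi$.
\end{proof}

\subsection{Domains of finite mass}

We shall use a classical theorem of Hartogs, Oka and Nishino (see \cite{N62} and \cite[Chapter 4]{N}).

\begin{thm}[Oka--Nishino]\label{ON}
Let $\Delta'\subset\C^{n-1}$ be a polydisc and let $F$ be a non empty bounded closed subset of $\Delta'\times\C$ with pseudoconvex complement. If the fibers of $F$ are finite over a subset of $\Delta'$ of positive measure, then $F$ is a hypersurface.
\end{thm}

\begin{lemma}\label{local}
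Let $B\subset\C^n$ be a ball and let $F\subset B$ be a non empty closed set of measure zero with $B\setminus F$ pseudoconvex. Assume that there is a smooth psh function $v$ on $B\setminus F$ whose Laplacian is integrable and such that $v\geq-\log\dist(\cdot,F)-C$. Then $F$ is a hypersurface.
\end{lemma}

\begin{proof}
Let $p\leq0$ be the Newton potential of the Riesz measure of $v$ on $B\setminus F$, which is finite. The function $p-v$ is harmonic on $B\setminus F$ and tends to $-\infty$ along $F$. Extended by $-\infty$, it is subharmonic on $B$. So $F$ is polar, and its Hausdorff dimension is at most $2n-2$.

Let $a\in F$. As $F$ has $(2n-1)$-dimensional measure zero, almost every complex line through $a$ meets $F$ in a set of length zero \cite{Sh}. Such a line contains small circles centered at $a$ which avoid $F$. So there are unitary coordinates $(z',\zeta)$ and a polydisc $\Delta'\times\Delta\cc B$ centered at $a$ with $F\cap(\Delta'\times\partial\Delta)=\emptyset$. The fibers $F_{z'}\subset\Delta$ are compact.

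Since $v$ is psh, its Laplacian in $\zeta$ lies between $0$ and its full Laplacian. By Fubini's theorem, for almost every $z'$ the Riesz measure of $v(z',\cdot)$ on $\Delta\setminus F_{z'}$ is finite. Let $q\leq0$ be its Green potential in $\Delta$. As above, $w:=q-v(z',\cdot)$ extends to a subharmonic function on $\Delta$, and
$$w(\zeta)\leq\log|\zeta-b|+C\qquad\text{for every }b\in F_{z'}.$$
So the normalized Riesz measure of $w$ has an atom of mass at least $1$ at each point of $F_{z'}$. This compact set is therefore finite. We conclude by Theorem \ref{ON}, applied to $F\cap(\Delta'\times\Delta)$.
\end{proof}

\begin{prop}\label{finite}
Assume that $dd^c\omega^{n-1}=0$ and that the form $\Theta$ of Proposition \ref{exhaustion} satisfies
$$m:=\int_U\Theta\wedge\pi^*\omega^{n-1}<+\infty.$$
Then $\pi$ is a finite covering over the complement of a (possibly empty) hypersurface of $X$.
\end{prop}

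\begin{proof}
Let $\nu(y)$ be the number of points of $\pi^{-1}(y)$. The function $\nu$ is lower semicontinuous, and $\int_X\nu\,\omega^n\leq m$.

Take a smooth convex function $g:[0,+\infty[\,\to[0,1]$ with $g(0)=1$, $-1\leq g'\leq0$ and $g=0$ on $[2,+\infty[$. As $g(\psi/t)$ is a test function on $U$, its direct image
$$f_t(y):=\sum_{\pi(x)=y}g(\psi(x)/t)$$
is smooth on $X$. It increases to $\nu$ when $t\to+\infty$. We have $dd^c\big(g(\psi/t)\big)\geq-\Theta/t$, so the negative part of the measure $dd^cf_t\wedge\omega^{n-1}$ has mass at most $m/t$. This measure has integral zero, so its total variation is at most $2m/t$. In the limit we get $dd^c\nu\wedge\omega^{n-1}=0$ in the sense of distributions.

By elliptic regularity and the maximum principle, $\nu$ is almost everywhere equal to a constant, which is an integer $d\geq1$. The open set $\{\nu>d\}$ has measure zero, so it is empty. Hence $X_0:=\{\nu=d\}$ is open and $\pi$ is a covering of degree $d$ over $X_0$. The closed set $F:=X\setminus X_0$ has measure zero. Assume that it is not empty.

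Let $y\in X_0$. A small ball centered at $y$ is contained in $X_0$ if and only if $\pi$ has a section over it through each of the $d$ points of $\pi^{-1}(y)$. Indeed such sections have disjoint images, and conversely a covering of a ball is trivial. This has two consequences.
\begin{enumerate}
\item In the chart $V_i$ the Euclidean boundary distance of $V_i\cap X_0$ is $\min_{\pi(x)=y}\delta_i(x)$. Minus its logarithm is psh, so $V_i\cap X_0$ is pseudoconvex.
\item We have $\min_{\pi(x)=y}\delta(x)\leq\dist(y,F)$. As $\psi\geq0$, the smooth function $\Psi:=\pi_*\psi$ on $X_0$ satisfies $\Psi\geq-\log\dist(\cdot,F)-C$.
\end{enumerate}
Moreover the form $Ad\cdot\omega+dd^c\Psi=\pi_*\Theta$ is positive and has finite mass on $X_0$. In a small coordinate ball around a point of $F$, Lemma \ref{local} therefore applies to $v:=\Psi+C'|z|^2$ with $C'$ large. So $F$ is a hypersurface.
\end{proof}

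\subsection{Compactification}

\begin{prop}\label{compact}
Assume that $\pi$ is a finite covering over $X\setminus D$, where $D$ is a nowhere dense analytic set. Then the conclusion of Theorem \ref{main} holds for $U$.
\end{prop}

\begin{proof}
By the theorem of Grauert and Remmert \cite{GR}, the connected covering $\pi^{-1}(X\setminus D)$ extends to a finite map $\hat\pi:\hat X\to X$ with $\hat X$ normal and connected.

A section of $\pi$ over a ball $B$ gives a section of $\hat\pi$ over $B\setminus D$, which extends to $B$ by Riemann's theorem. Its image is an irreducible component of the normal space $\hat\pi^{-1}(B)$, so it is open. We obtain a locally biholomorphic map $U\to\hat X$. It is injective on a dense open set, hence injective. We regard $U$ as an open subset of $\hat X$. Its complement $H$ lies in $\hat D:=\hat\pi^{-1}(D)$. For each small Stein open set $P\subset\hat X$, the set $P\cap U$ is Stein, as an intersection of two Stein open sets.

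Let $\Sigma$ be the union of the singular sets of $\hat X$ and $\hat D$ and of the components of $\hat D$ of codimension at least two. Near a point of $\hat D\setminus\Sigma$ take a polydisc $P$ in which $\hat D=\{z_n=0\}$. If $U$ meets $P\cap\hat D$, the Laurent expansion in $z_n$ shows that all holomorphic functions on $P\cap U$ extend to $P$, and so $P\subset U$. By connectedness, a component of $\hat D$ of codimension one is therefore either contained in $H$ or contained in $U\cup\Sigma$.

Let $H'$ be the union of the components of the first kind. Then $H\setminus H'\subset\Sigma$. Suppose that $a\in H\setminus H'$, and take a small Stein neighbourhood $P$ of $a$ disjoint from $H'$. As $\Sigma$ has codimension at least two and $P$ is normal, all holomorphic functions on $P\cap U$ extend to $P$. This contradicts the holomorphic convexity of $P\cap U$. So $H=H'$.
\end{proof}

\section{Pseudoconcave domains over compact manifolds}

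\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{gain}, $U$ has Property (C). This is the only form of concavity that we use.

Assume first that $X$ carries a metric $\omega$ satisfying $(*)$. This covers K\"ahler manifolds, and also all compact surfaces by Gauduchon's theorem \cite{G}. Take $\psi$ and $\Theta$ as in Proposition \ref{exhaustion}, and put
$$\theta:=A\pi^*\omega+\Theta=2A\pi^*\omega+dd^c\psi.$$
This metric satisfies $(*)$, and $\theta_\psi=2\Theta>0$. By Proposition \ref{volumeC},
$$A^{n-1}\int_U\Theta\wedge\pi^*\omega^{n-1}\leq\int_U\theta^n<+\infty.$$
Condition $(*)$ implies $dd^c\omega^{n-1}=0$, so Propositions \ref{finite} and \ref{compact} give the result.

Assume now that $X$ is bimeromorphic to a compact K\"ahler manifold. By Hironaka's elimination of indeterminacies there is a modification $\mu:\tilde X\to X$ with $\tilde X$ a K\"ahler manifold. The fiber product $\tilde U:=U\times_X\tilde X$ is a Riemann domain over $\tilde X$ and a proper modification of $U$. It is locally Stein: if $\tilde V$ is a ball with $\mu(\tilde V)\subset V$, its inverse image is a closed submanifold of $\pi^{-1}(V)\times\tilde V$. It has Property (C) by Lemma \ref{modif}.

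By the first case, $\tilde U$ is a finite covering over the complement of a hypersurface of $\tilde X$. So $U$ is a finite covering over the complement of a nowhere dense analytic subset of $X$, and Proposition \ref{compact} applies again.

When $U\subset X$ the map $\hat X\to X$ has degree one, so it is an isomorphism. \hfill$\Box$

\subsection{Maps to compact K\"ahler manifolds}

For a projective target the next proposition is due to Andreotti \cite{A}. The potentials in its proof are obtained by Demailly's mass concentration \cite{De93} followed by regularization. This way of treating a Zariski dense germ is due to Ou \cite{O}.

\begin{prop}\label{algebraic}
Let $M$ be pseudoconcave and let $f$ be a meromorphic map of generic rank $r$ from $M$ to a compact K\"ahler manifold $T$. Then the image of $f$ lies in an analytic subset of $T$ of dimension $r$.
\end{prop}

\begin{proof}
We replace $T$ by a K\"ahler desingularization of the smallest analytic set containing the image. So the image is Zariski dense. Suppose that $r<m:=\dim T$. Let $\omega$ be a K\"ahler form on $T$, and write the closed positive current $f^*\omega$ as $\gamma+dd^cg$.

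\medskip
\noindent{\bf Claim.} {\it If $f$ is holomorphic of rank $r$ at $p$, there are $2\gamma$-psh functions on $M$ with arbitrarily large Lelong number at $p$.}

\medskip
Choose coordinates $(z,w)\in\C^r\times\C^{m-r}$ centered at $f(p)$, defined near a closed ball $\bar B$, such that $w\circ f=0$ near $p$. Write $\omega=dd^c\rho$ near $\bar B$. For integers $N,a\geq1$ and for $\varepsilon\geq0$ put
$$\ell_\varepsilon:=\frac Na\log\Big(\sum_i|z_i|^{2a}+|w|^2+\varepsilon\Big).$$
For $\varepsilon>0$ the mass of $(dd^c\ell_\varepsilon)^m$ on $\C^m$ is $(2\pi N)^ma^{r-m}$. Fix $a$ so large that this is less than $\int_T\omega^m$. By Yau's theorem \cite{Y} there is a smooth $v_\varepsilon$ on $T$ with $\max v_\varepsilon=0$, $\omega_{v_\varepsilon}>0$ and $\omega_{v_\varepsilon}^m>(dd^c\ell_\varepsilon)^m$ on $\bar B$. Then $v_\varepsilon+\rho-\ell_\varepsilon$ has no local maximum in $B$, and on $\partial B$ it is bounded above independently of $\varepsilon$. A limit point for $\varepsilon\to0$ is an $\omega$-psh function $v$ with $v\leq\ell_0+C$ on $B$.

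By Demailly's regularization theorem \cite[Section 3]{De92}, for arbitrarily large $k$ there is a $2\omega$-psh function $v'$ on $T$ which is finite outside a proper analytic subset and which near $f(p)$ has the form
$$v'=\frac1k\log\sum_l|s_l|^2+O(1).$$
Here the sum is finite, the $s_l$ are holomorphic and the $|s_l|^2e^{-kv}$ are integrable. By Parseval's formula, $|z^\alpha|^2e^{-k\ell_0}$ is integrable near $0$ for each monomial $z^\alpha$ occurring in $s_l(z,0)$. Integrating on $\{\tau<|z_i|<2\tau,\ |w|<\tau^a\}$ and letting $\tau\to0$ gives $|\alpha|+r+a(m-r)>kN$. For $k\geq am$ we deduce
$$v'(z,0)\leq(N-1)\log|z|^2+O(1).$$
By Zariski density $v'\circ f$ is not identically $-\infty$. The function $v'\circ f+2g$ is $2\gamma$-psh where $f$ is holomorphic and is locally bounded above on $M$. So it extends to $M$, and the claim is proved.

\medskip
In Property (C) we may assume that $O'$ has finitely many components. Choose in each of them a point as in the claim. Taking averages, we get $2\gamma$-psh functions $u_j$ on $M$ whose Lelong numbers tend to $+\infty$ at all these points. Normalize them by $\max_Ku_j=0$. They are then uniformly bounded above on $O'$. On some component of $O'$ a subsequence converges in $L^1_{loc}$ to a $2\gamma$-psh function. By upper semicontinuity of Lelong numbers this limit has an infinite Lelong number, which is impossible.
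\end{proof}

\begin{proof}[Proof of Corollary \ref{hartogs}]
Let $\pi:U\to X$ be the domain of simultaneous existence of all meromorphic maps from $\Omega$ to compact K\"ahler manifolds. By Ivashkovich's theorem \cite{I}, a meromorphic map from a Hartogs figure to a compact K\"ahler manifold extends to the associated polydisc. So $U$ is locally Stein, by the criterion of Docquier and Grauert \cite{DG}. It contains $\Omega$, so it is pseudoconcave. Theorem \ref{main} gives $U=\hat X\setminus H$.

Let $f$ be one of our maps, continued to $U$, with target $T$. By Proposition \ref{algebraic} the image of $(\pi,f)$ lies in an analytic subset of $X\times T$ of dimension $n$. The inverse image $Z$ of this subset in $\hat X\times T$ also has dimension $n$. So the graph of $f$ is an irreducible component of $Z\setminus(H\times T)$. Its closure is a component of $Z$, and it is the graph of the required extension.
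\end{proof}

\subsection{A non-K\"ahler example: proof of Theorem \ref{example}}

We start from a known compact quotient of an open subset of $\PP_3$ (see \cite{Gu} for these quotients). Let $\Gamma\subset SL_2(\R)$ be a torsion-free cocompact discrete subgroup, let $\mathbb H\subset\PP_1$ be the upper half-plane, and put $C:=\mathbb H/\Gamma$. The group $\Gamma$ acts by left multiplication on $\PP_3=\PP(M_2(\C))$. Let $\Lambda\subset\PP_3$ be the set of matrices of rank one whose image belongs to $\PP_1(\R)$.

The non zero positive semidefinite Hermitian $2\times2$ matrices, up to scaling, form a closed ball $\mathcal B$. It is the union of hyperbolic $3$-space and of its sphere at infinity $\PP_1$. The Fuchsian group $\Gamma$ acts freely and properly on $\mathcal B\setminus\PP_1(\R)$, with quotient $C\times[0,1]$. The map $[g]\mapsto[gg^*]$ from $\PP_3$ to $\mathcal B$ is continuous, proper and equivariant, and $\Lambda$ is the inverse image of $\PP_1(\R)$. So the action of $\Gamma$ on $\PP_3\setminus\Lambda$ is free, proper and cocompact.

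Let $e_1$ be the first basis vector of $\C^2$, and put
$$Z:=\{(z,[g])\in\PP_1\times\PP_3\ :\ ge_1\in z\},\qquad Z^\circ:=Z\cap\{[g]\notin\Lambda\}.$$
The threefold $Z$ is a $\PP_2$-bundle over $\PP_1$, and $Z\setminus Z^\circ$ has real dimension three. As $Z^\circ\to\PP_3\setminus\Lambda$ is proper and equivariant, $X:=Z^\circ/\Gamma$ is a connected compact complex threefold. Define
$$U:=(Z^\circ\cap\{z\in\mathbb H\})/\Gamma\subset X.$$
The map $z:Z^\circ\to\PP_1$ is a surjective submersion. So $\partial U$ is not empty, and near each of its points $U$ is a half-space in suitable holomorphic coordinates. Hence $U$ is locally Stein with smooth Levi-flat boundary.

It remains to show that $U$ is pseudoconcave. The quotient $P:=(Z\cap\{z\in\mathbb H\})/\Gamma$ is the projectivization of a vector bundle of rank three on $C$. So it is a projective threefold, and it contains $U$. If $z\in\mathbb H$, $[g]\in\Lambda$ and $ge_1\in z$, then $ge_1=0$. Therefore
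$$P\setminus U\simeq(\mathbb H\times\PP_1(\R))/\Gamma$$
is a compact real submanifold of dimension three, and $U$ is connected.

Embed $P$ in a projective space with generic homogeneous coordinates $s_0,\dots,s_N$. A generic linear subspace of real codimension four avoids $P\setminus U$, so the curve $P\cap\{s_0=s_1=0\}$ lies in $U$. Put
$$\rho:=\log\sum_{j=0}^N|s_j|^2-\log(|s_0|^2+|s_1|^2).$$
For $c$ large, $Y:=P\cap\{\rho>c\}$ is a non empty relatively compact open subset of $U$.

At a point $y\in\partial Y$, the Levi form of $\rho$ is positive on the kernel of the differential of $[s_0:s_1]$. So $\rho$ is strictly psh on some germ of smooth surface through $y$. The zero set of the Levi polynomial of $\rho$ on this surface contains arbitrarily small smooth discs centered at $y$. Outside $y$ these discs lie in $Y$. Small translates of such a disc have their boundaries in $Y$, and their centers fill a neighbourhood of $y$. By the maximum principle, $y$ is interior to the hull of $W\cap Y$ for every neighbourhood $W$ of $y$. So $U$ is pseudoconcave.

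For $n>3$ the same discs show that $U\times\PP_{n-3}\subset X\times\PP_{n-3}$ has the required properties. \hfill$\Box$

\end{document}
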